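\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\lam}{\lambda}
\newcommand{\cD}{\mathcal D}
\newcommand{\tf}{\widetilde{f_{-2\nu}}}

\begin{document}

\title[Spherical transform by reduction of the rank]
{Spherical transform of Jacobi type functions of type BC by reduction of the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a root system of type BC with positive multiplicities, G.~Zhang proved
that the spherical transform takes Jacobi polynomials, multiplied by a
canonical weight function, to Macdonald--Koornwinder (multivariable Wilson)
polynomials, multiplied by a product of Gamma functions. We give a short
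proof. In the coordinates $x_j=\tanh t_j$, setting $x_1=-1$ turns the first
Cherednik operator into a scalar and the others into those of rank one less.
This yields both the Bernstein--Sato type formula and the triangularity on
which the theorem rests.
\end{abstract}

\maketitle

\section*{Introduction}

The Fourier transform of a Hermite polynomial times the Gaussian is a function
of the same kind. Koornwinder \cite{K} found a counterpart for the spherical
transform in rank one, with a power of $\cosh t$ as the Gaussian, Jacobi
polynomials on one side and Wilson polynomials on the other. Zhang \cite{Z}
extended it to root systems of type BC of any rank $r$ and any positive
multiplicities. Put $f_{-2\nu}(t)=\prod_j\cosh^{-2\nu}t_j$. His main theorem
\cite[Theorem 5.3]{Z} says that the spherical transform maps
\[
f_{-2\nu}(t)\,P_{\nu,\eta}(\tanh t_1,\dots,\tanh t_r)
\quad\text{to a multiple of}\quad
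\tf(\lam)\,p^{MK}_\eta(\lam),
\]
and that these functions form two orthogonal bases with the same norms. Here
$P_{\nu,\eta}$ are Jacobi polynomials, $p^{MK}_\eta$ are
Macdonald--Koornwinder polynomials, and $\tf$ is an explicit product of Gamma
functions \cite[Theorem 3.2]{Z}, which for bounded symmetric domains goes back
to Unterberger and Upmeier \cite{UU}. We prove both theorems for the same range
of parameters.

The work in \cite{Z} lies in two separate computations with the Cherednik
operators. The first gives a Bernstein--Sato type formula by applying $2r$
operators to $f_{-2\nu}$ one at a time, in two inductions
\cite[Lemmas 2.2, 2.3]{Z}. The second gives a triangularity property by
following the operators on non-symmetric monomials \cite[Lemmas 4.1, 4.3]{Z}.
Parts of both are left to the reader. We know of no other proof in this
generality: the companion formula for $\sinh$ in \cite{Z2} is proved by the
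same inductions, and Groenevelt's Hecke algebra treatment of the Wilson
polynomials \cite{G} refers to \cite{Z} for the theorem.

We replace both computations by one observation, which is easiest to see in
rank one. Let $D$ be the Cherednik operator and $f=\cosh^{-2\nu}t$. Then
$D^2f/f$ is an even polynomial of degree at most two in $x=\tanh t$. As
$t\to-\infty$, $f$ behaves like a multiple of $e^{2\nu t}$ and $D$ like
$\partial_t-\rho$, so this polynomial equals $(2\nu-\rho)^2$ at $x=-1$.
Therefore $(D^2-(2\nu-\rho)^2)f$ is a multiple of $(1-x^2)f$. In rank $r$ the
substitution $x_1=-1$ reduces the operators to those of rank $r-1$
(Lemma \ref{key}). The Bernstein--Sato type formula follows by counting zeros,
and the triangularity follows from that formula and the same reduction.

Several ideas are borrowed. The conjugated operators in the coordinates
$\tanh t_j$, the recursion and limit in $\nu$, and the final use of the
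Plancherel formula are from \cite{Z}. In rank one, Peng and Zhang \cite{PZ}
already deduce the transform of the Jacobi type functions from the
Bernstein--Sato type formula. Lemma \ref{key} is an elementary instance of
Harish-Chandra's principle of descent at infinity. The induction in Section 4,
which either drops a variable or removes a column from a partition, is familiar
from interpolation polynomials; see Knop and Sahi \cite{KS}.

Section 1 lists the general facts that we quote. The reduction of the rank and
the Bernstein--Sato type formula are in Section 2, the Gamma product in
Section 3, the triangularity in Section 4, and the main theorem in Section 5.

\section{Cherednik operators and Plancherel formula}

We keep the notation of \cite{Z}. Let $\fa=\mathbb R^r$, with standard basis
$\xi_j$ and coordinates $t_j$, and write $\lam_j=\lam(\xi_j)$ for a linear form
$\lam$. Fix $a,b,\iota>0$. The positive roots $\alpha\in R_+$ are the forms
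\[
2t_i,\qquad 4t_i,\qquad 2(t_i\pm t_l)\quad(i<l),
\]
with multiplicities $k_\alpha=b,\ \iota/2,\ a/2$ respectively. The Weyl group
$W$ consists of the signed permutations, and \emph{invariant} always means
$W$-invariant. The form $\rho=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha$ has
coordinates $\rho_j=\iota+b+a(r-j)$. The spaces $L^p(\fa)$ are taken with
respect to
\[
d\mu(t)=\prod_{\alpha\in R_+}|2\sinh\tfrac12\alpha(t)|^{2k_\alpha}\,dt .
\]
Throughout, $x_j=\tanh t_j\in(-1,1)$. The group $W$ acts on $x$ by the same
signed permutations. Since $\sinh(t_i\pm t_l)=(x_i\pm x_l)\cosh t_i\cosh t_l$,
\begin{equation}\label{mu}
d\mu=M\prod_{j}|x_j|^{2b+\iota}(1-x_j^2)^{-\rho_1-1}
\prod_{i<l}|x_i^2-x_l^2|^a\,dx,
\end{equation}
where $M=2^{r(2\iota+2b+a(r-1))}$.

With $s_\alpha$ the reflection in $\alpha$, the Cherednik operators are
\[
D_j=\partial_{t_j}-\rho_j+\sum_{\alpha\in R_+}k_\alpha\alpha(\xi_j)\Delta_\alpha,
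\qquad
\Delta_\alpha=\frac1{1-e^{-\alpha}}(1-s_\alpha).
\]
We quote four facts from Opdam \cite{O}; see in particular Lemma 7.8,
Proposition 6.1 and Theorem 9.13 there.

\begin{itemize}
\item[(a)] The $D_j$ are commuting operators on $C^\infty(\fa)$. If $p$ is an
invariant polynomial, then $p(D)=p(D_1,\dots,D_r)$ commutes with $W$.

\item[(b)] For $F\in C_c^\infty(\fa)$ and $G\in C^\infty(\fa)$,
\[
\int_\fa (D_jF)(t)\,G(-t)\,d\mu(t)=\int_\fa F(t)\,(D_jG)(-t)\,d\mu(t).
\]

\item[(c)] For $\lam\in i\fa^*$ there is a unique $G_\lam\in C^\infty(\fa)$
with $D_jG_\lam=\lam_jG_\lam$ for all $j$ and $G_\lam(0)=1$. It satisfies
$|G_\lam|\le|W|^{1/2}$, and its average over $W$ is the spherical function
$\phi_\lam$.

\item[(d)] For $F\in L^1(\fa)$ put
$\widetilde F(\lam)=\int_\fa F(t)G_\lam(-t)\,d\mu(t)$. For invariant $F$ this is
the spherical transform $\int_\fa F\phi_\lam\,d\mu$. It extends from
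$(L^1\cap L^2)(\fa)^W$ to a unitary map of $L^2(\fa)^W$ onto
$L^2(i\fa^*,d\widetilde\mu)^W$, where $d\widetilde\mu$ is a positive constant
times $|c(\lam)|^{-2}d\lam$.
\end{itemize}
In (d), $c$ is Harish-Chandra's function. For the present scaling of the roots
(see \cite[Section 1]{HOS}), $|c(2iy)|^{-2}$ is a constant multiple of
\begin{equation}\label{c}
\prod_{j}\left|\frac{\Gamma(\frac{b+\iota}2+iy_j)\Gamma(\frac{b+1}2+iy_j)}
{\Gamma(2iy_j)}\right|^2
\prod_{j<l,\ \pm}\left|\frac{\Gamma(\frac a2+i(y_j\pm y_l))}
{\Gamma(i(y_j\pm y_l))}\right|^2 .
\end{equation}

\begin{lemma}\label{parts}
Suppose $F\in C^\infty(\fa)$ and $p(D)F\in L^1(\fa)$ for every polynomial $p$.
Then, for every $p$ and every $\lam\in i\fa^*$,
\[
\widetilde{p(D)F}(\lam)=p(\lam)\widetilde F(\lam),\qquad
\int_\fa p(D)F\,d\mu=p(-\rho)\int_\fa F\,d\mu .
\]
\end{lemma}

\begin{proof}
It suffices to treat $p(D)=D_j$. Take an invariant $\chi\in C_c^\infty(\fa)$
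equal to $1$ near $0$, and let $\chi_n(t)=\chi(t/n)$. In $L^1(\fa)$ we have
$\chi_nF\to F$ and
$D_j(\chi_nF)=\chi_nD_jF+(\partial_{t_j}\chi_n)F\to D_jF$. So (b) holds for $F$
whenever $G$ and $D_jG$ are bounded. Take $G=G_\lam$, and then $G=1$, for which
$D_j1=-\rho_j$.
\end{proof}

\section{Bernstein--Sato type formula and reduction of the rank}

The canonical function is
\[
f_{-2\nu}(t)=\prod_{j=1}^r\cosh^{-2\nu}t_j=\prod_{j=1}^r(1-x_j^2)^\nu .
\]
As in \cite{Z}, its integral $N_\nu=\int_\fa f_{-2\nu}\,d\mu$ is given by
Selberg's formula \cite{S}: for $u,v>0$,
\begin{align*}
S(u,v)&:=\int_{[0,1]^r}\prod_jz_j^{u-1}(1-z_j)^{v-1}\prod_{i<l}|z_i-z_l|^a\,dz\\
&\phantom{:}=\prod_{j=1}^r
\frac{\Gamma(u+\frac a2(j-1))\,\Gamma(v+\frac a2(j-1))\,\Gamma(1+\frac a2j)}
{\Gamma(u+v+\frac a2(2r-j-1))\,\Gamma(1+\frac a2)} .
\end{align*}
Indeed, putting $z_j=x_j^2$ in \eqref{mu} gives
$N_\nu=M\,S(b+\frac{\iota+1}2,\nu-\rho_1)<\infty$ for $\nu>\rho_1$. Hence
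\begin{equation}\label{N}
\frac{N_{\nu+1}}{N_\nu}=\prod_{j=1}^r
\frac{2\nu-\rho_1-\rho_j}{2\nu+1-\iota-a(j-1)} .
\end{equation}

The following is \cite[Theorem 2.1]{Z}, with $\delta=-2\nu$.

\begin{theorem}\label{BS}
For $\nu\in\mathbb C$ put
\begin{align*}
B_\nu(\lam)&=\prod_{j=1}^r\bigl(\lam_j^2-(2\nu-\rho_1)^2\bigr),\\
C_\nu&=\prod_{j=1}^r\bigl(2\nu-a(j-1)\bigr)\bigl(2\nu+1-\iota-a(j-1)\bigr).
\end{align*}
Then $B_\nu(D)f_{-2\nu}=(-1)^rC_\nu\,f_{-2\nu-2}$.
\end{theorem}

For a polynomial $p(\lam)$ define the function $T_\nu p$ by
\[
p(D)f_{-2\nu}=f_{-2\nu}\cdot T_\nu p .
\]
Let $T'_\nu$ be the same map in rank $r-1$, with the same $a,b,\iota,\nu$ and
with variables numbered $2,\dots,r$. In rank zero it is the identity map on
constants. The next lemma contains our only computation with the operators.

\begin{lemma}\label{key}
The function $T_\nu p$ is a polynomial in $x$ of degree at most $\deg p$, it is
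invariant if $p$ is, and
\begin{equation}\label{red}
(T_\nu p)\big|_{x_1=-1}=T'_\nu\bigl(p\big|_{\lam_1=2\nu-\rho_1}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Invariance follows from (a). Since $f_{-2\nu}$ is invariant, we have
$T_\nu p=p(\cD_1,\dots,\cD_r)1$ with
\begin{equation}\label{cD}
\cD_j=f_{-2\nu}^{-1}D_jf_{-2\nu}
=(1-x_j^2)\partial_{x_j}-2\nu x_j-\rho_j
+\sum_{\alpha\in R_+}k_\alpha\alpha(\xi_j)\Delta_\alpha .
\end{equation}
Every positive root has the form $\alpha=2(t_i+u)$, where $u$ is $0$, $t_i$, or
$\pm t_l$ with $l>i$. Then $y=\tanh u$ is $0$, $x_i$, or $\pm x_l$, and
$e^{-\alpha}=\frac{(1-x_i)(1-y)}{(1+x_i)(1+y)}$. Therefore
\begin{equation}\label{Delta}
\Delta_\alpha g=\frac{(1+x_i)(1+y)}2\cdot\frac{g-s_\alpha g}{x_i+y}.
\end{equation}
Let $g$ be a polynomial in $x$. As $s_\alpha$ is the reflection in the
hyperplane $x_i+y=0$, the last quotient is a polynomial of degree less than
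$\deg g$. So $\cD_j$ preserves polynomials and raises the degree by at most
one.

If $\alpha$ involves $t_1$, then $i=1$, and $\Delta_\alpha g$ vanishes at
$x_1=-1$ by \eqref{Delta}. The other positive roots form the system of rank
$r-1$, whose half sum is $(\rho_2,\dots,\rho_r)$. Writing $\cD'_j$ for its
operators and $g'=g|_{x_1=-1}$, we read off from \eqref{cD} that
\[
(\cD_1g)\big|_{x_1=-1}=(2\nu-\rho_1)g',\qquad
(\cD_jg)\big|_{x_1=-1}=\cD'_jg'\quad(j\ge2).
\]
Repeated use of these identities gives \eqref{red}.
\end{proof}

Polynomials in $x$ are bounded on $\fa$. Consequently Lemma \ref{parts} applies
to $F=f_{-2\nu}$ whenever $\nu>\rho_1$.

\begin{proof}[Proof of Theorem \ref{BS}]
By \eqref{red}, the polynomial $T_\nu B_\nu$ vanishes on the hyperplane
$x_1=-1$. Being invariant, it vanishes on all $2r$ hyperplanes $x_j=\pm1$. Its
degree is at most $2r$, so it equals $C\prod_j(x_j^2-1)$ for a constant $C$.
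That is, $B_\nu(D)f_{-2\nu}=(-1)^rCf_{-2\nu-2}$.

By \eqref{cD}, $C$ is a polynomial in $\nu$, so it is enough to find it for
$\nu>\rho_1$. Integrating the identity and using Lemma \ref{parts}, we get
\begin{equation}\label{C}
C\,\frac{N_{\nu+1}}{N_\nu}=(-1)^rB_\nu(\rho)
=\prod_{j=1}^r\bigl(2\nu-a(j-1)\bigr)(2\nu-\rho_1-\rho_j).
\end{equation}
Comparison with \eqref{N} gives $C=C_\nu$.
\end{proof}

\section{Spherical transform of the canonical function}

We now obtain \cite[Theorem 3.2]{Z}, by a shortened form of the argument given
there.

\begin{theorem}\label{gamma}
For $\nu>\rho_1=\iota+b+a(r-1)$ and $\lam\in i\fa^*$,
\[
\tf(\lam)=N_\nu\prod_{j=1}^r\prod_{\pm}
\frac{\Gamma(\nu-\frac12\rho_1\pm\frac12\lam_j)}
{\Gamma(\nu-\frac12\rho_1\pm\frac12\rho_j)} .
\]
In particular $\tf>0$ on $i\fa^*$.
\end{theorem}

\begin{proof}
Fix $\lam$. Let $\beta_\nu=\tf(\lam)/N_\nu$, and let $\gamma_\nu>0$ be the double
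product. Transforming Theorem \ref{BS} by Lemma \ref{parts} and using
\eqref{C}, we obtain
\[
\beta_{\nu+1}=\frac{B_\nu(\lam)}{B_\nu(\rho)}\,\beta_\nu .
\]
By $\Gamma(s+1)=s\Gamma(s)$, the same recursion holds for $\gamma_\nu$. So
$\beta_\nu/\gamma_\nu=\beta_{\nu+n}/\gamma_{\nu+n}$ for all integers $n\ge0$. We
have $\gamma_{\nu+n}\to1$, because $\Gamma(s+z)\sim s^z\Gamma(s)$ as
$s\to+\infty$.

It remains to see that $\beta_{\nu+n}\to1$. This number is the mean of the
bounded continuous function $\phi_\lam$ for the probability measure
$N_{\nu+n}^{-1}(f_{-2})^nf_{-2\nu}\,d\mu$. Outside a given neighbourhood $U$ of
$0$ we have $f_{-2}\le\theta$ for some $\theta<1$. Choose
$\theta<\theta'<1$, and let $V$ be the non-empty open set where
$f_{-2}>\theta'$. The mass outside $U$ is at most
$(\theta/\theta')^nN_\nu/\int_Vf_{-2\nu}\,d\mu$, which tends to $0$. Hence
$\beta_{\nu+n}\to\phi_\lam(0)=1$.
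\end{proof}

\section{Spherical transform of polynomial multiples of $f_{-2\nu}$}

For a partition $\eta=(\eta_1\ge\dots\ge\eta_r\ge0)$ let $|\eta|=\sum_j\eta_j$,
and let $m_\eta(z)$ be the sum of the distinct monomials obtained from
$z_1^{2\eta_1}\cdots z_r^{2\eta_r}$ by permuting the variables. (Note the
doubled exponents; $z$ will be $x$ or $\lam$.) The $m_\eta$ form a basis of the
invariant polynomials.

Write $\zeta\prec\eta$ if $|\zeta|<|\eta|$, or if $|\zeta|=|\eta|$ and
$\zeta_j>\eta_j$ at the last index where they differ. This is a total order in
which each partition has finitely many predecessors. It refines the dominance
order, where $\zeta\le\eta$ means
$\zeta_1+\dots+\zeta_j\le\eta_1+\dots+\eta_j$ for all $j$. The notation
\[
g=c\,m_\eta+\cdots
\]
will mean that $g-c\,m_\eta$ is a linear combination of the $m_\zeta$ with
$\zeta\prec\eta$. We allow $c=0$. For any constant $s$, this order has the
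following two properties.

\begin{itemize}
\item[(i)] Let $\eta=(\eta',0)$, and let $g$ be invariant of degree at most
$2|\eta|$. Then $g=c\,m_\eta+\cdots$ if and only if
$g|_{z_1=s}=c\,m_{\eta'}+\cdots$ in rank $r-1$.

\item[(ii)] Let $\mathbf 1=(1,\dots,1)$. If $g=c\,m_\eta+\cdots$, then
$g\prod_j(z_j^2-s^2)=c\,m_{\eta+\mathbf 1}+\cdots$.
\end{itemize}
For (i), note that every $\zeta\succeq\eta$ with $|\zeta|=|\eta|$ has the form
$(\zeta',0)$. The coefficient of $m_\zeta$ in $g$ equals that of $m_{\zeta'}$ in
$g|_{z_1=s}$, since the substitution lowers the degree of each monomial
containing $z_1$. For (ii), note that
$m_\zeta\prod_jz_j^2=m_{\zeta+\mathbf 1}$ and that adding $\mathbf 1$ preserves
the order.

With $(s)_n=s(s+1)\cdots(s+n-1)$, put
\begin{equation}\label{d}
d_\eta(\nu)=4^{|\eta|}\prod_{j=1}^r
\Bigl(\nu-\frac a2(j-1)\Bigr)_{\eta_j}
\Bigl(\nu+\frac{1-\iota}2-\frac a2(j-1)\Bigr)_{\eta_j}.
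\end{equation}
Then $d_{(\eta',0)}(\nu)=d_{\eta'}(\nu)$ and
$d_{\eta+\mathbf 1}(\nu)=C_\nu\,d_\eta(\nu+1)$.

\begin{lemma}\label{tri}
If $p=m_\eta(\lam)+\cdots$, then $T_\nu p=d_\eta(\nu)\,m_\eta(x)+\cdots$.
\end{lemma}

\begin{proof}
We use induction on $r$, and for fixed $r$ induction on $\eta$, treating all
$\nu$ at once. Rank zero is trivial. By the induction hypothesis $T_\nu$ maps
lower terms to lower terms, so it suffices to prove the claim for one
polynomial $p=m_\eta+\cdots$.

If $\eta=(\eta',0)$, take $p=m_\eta$. By (i),
$p|_{\lam_1=2\nu-\rho_1}=m_{\eta'}+\cdots$. By \eqref{red} and the result in
rank $r-1$,
\[
(T_\nu p)\big|_{x_1=-1}=d_{\eta'}(\nu)\,m_{\eta'}+\cdots .
\]
Since $T_\nu p$ is invariant of degree at most $2|\eta|$, (i) gives the claim.

Otherwise $\eta=\kappa+\mathbf 1$ for a partition $\kappa$, and by (ii) we may
take $p=m_\kappa B_\nu$. Applying $m_\kappa(D)$ to Theorem \ref{BS} gives
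\[
T_\nu p=C_\nu\prod_{j=1}^r(x_j^2-1)\cdot T_{\nu+1}m_\kappa .
\]
By the result for $\kappa$ and (ii), this is
$C_\nu d_\kappa(\nu+1)\,m_\eta+\cdots$.
\end{proof}

\begin{proposition}\label{class}
Let $\nu>\rho_1$ and $P=m_\eta(x)+\cdots$. The spherical transform of
$f_{-2\nu}P$ is $\tf\,q$, where $q$ is an invariant polynomial of the form
$d_\eta(\nu)^{-1}m_\eta(\lam)+\cdots$.
\end{proposition}

\begin{proof}
For $\nu>\rho_1$ all factors in \eqref{d} are positive. By Lemma \ref{tri},
$T_\nu$ is then a triangular bijection of the invariant polynomials, and
$q=T_\nu^{-1}P$ has the stated form. Now $f_{-2\nu}P=q(D)f_{-2\nu}$, and
Lemma \ref{parts} applies.
\end{proof}

\section{From Jacobi type functions to Macdonald--Koornwinder polynomials}

Let $\nu>\rho_1$. We first recall the two families of polynomials that appear
in the statement.

Consider the inner product \cite[(5.3)]{Z}
\begin{equation}\label{ip}
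(g,h)_\nu=M\int_{[-1,1]^r}g\,\overline h\,
\prod_j|x_j|^{2b+\iota}(1-x_j^2)^{2\nu-\rho_1-1}
\prod_{i<l}|x_i^2-x_l^2|^a\,dx .
\end{equation}
Under $x_j=\sin s_j$ it becomes a constant multiple of the Heckman--Opdam inner
product on the torus, for the multiplicities $k_1,k_2,k_3$ of the three kinds
of roots given by $2(k_1+k_2)=2b+\iota$, $2k_2=4\nu-2\rho_1-1$ and $2k_3=a$.
The \emph{Jacobi polynomials} \cite{HO,H,vD2} are the polynomials
\[
P_{\nu,\eta}=4^{|\eta|}m_\eta(x)+\sum_{\zeta<\eta}c_{\eta\zeta}\,m_\zeta(x)
\]
that are mutually orthogonal for \eqref{ip}.

Next let $\mathcal H_\nu=L^2\bigl(i\fa^*,\tf(\lam)^2d\widetilde\mu(\lam)\bigr)^W$.
By \eqref{c} and Theorem \ref{gamma}, its weight at $\lam=2iy$ is a constant
multiple of the multivariable Wilson weight of \cite[Section 2.2]{vD2}, with
coupling parameter $a/2$ and with the four positive parameters
\[
\nu-\frac{\rho_1}2,\qquad\nu-\frac{\rho_1}2,\qquad
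\frac{b+\iota}2,\qquad\frac{b+1}2 .
\]
The \emph{Macdonald--Koornwinder polynomials} of \cite{Z} are van Diejen's
Wilson polynomials \cite{vD1,vD2} for this weight, that is, the polynomials
\[
p^{MK}_\eta=m_\eta(\lam)+\sum_{\zeta<\eta}c'_{\eta\zeta}\,m_\zeta(\lam)
\]
that are mutually orthogonal in $\mathcal H_\nu$. We need no further property
of either family.

The Jacobi type functions are
\[
H_{\nu,\eta}(t)=f_{-2\nu}(t)\,P_{\nu,\eta}(\tanh t_1,\dots,\tanh t_r).
\]

\begin{lemma}\label{basis}
The $H_{\nu,\eta}$ form an orthogonal basis of $L^2(\fa)^W$, and
$\|H_{\nu,\eta}\|_{L^2(\fa)}=\|P_{\nu,\eta}\|_\nu$.
\end{lemma}

\begin{proof}
By \eqref{mu}, $g\mapsto f_{-2\nu}\,g$ is a unitary map from the $L^2$-space of
\eqref{ip} onto $L^2(\fa)$, and it commutes with $W$. The measure in \eqref{ip}
is finite and compactly supported, so polynomials are dense. Averaging over $W$
shows that the invariant polynomials, which are spanned by the $P_{\nu,\eta}$,
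are dense in the invariant subspace.
\end{proof}

We arrive at \cite[Theorem 5.3]{Z}, with the constants made explicit.

\begin{theorem}\label{main}
Let $a,b,\iota>0$ and $\nu>\iota+b+a(r-1)$. For every partition $\eta$ and every
$\lam\in i\fa^*$,
\[
\widetilde{H_{\nu,\eta}}(\lam)=\tf(\lam)\,q_{\nu,\eta}(\lam),
\qquad
q_{\nu,\eta}=\frac{4^{|\eta|}}{d_\eta(\nu)}\,p^{MK}_\eta ,
\]
where $\tf$ is given by Theorem \ref{gamma} and $d_\eta(\nu)$ by \eqref{d}. The
invariant polynomials $q_{\nu,\eta}$ form an orthogonal basis of
$\mathcal H_\nu$, and
\[
\|q_{\nu,\eta}\|_{\mathcal H_\nu}=\|H_{\nu,\eta}\|_{L^2(\fa)}
=\|P_{\nu,\eta}\|_\nu .
\]
\end{theorem}

\begin{proof}
Since $\prec$ refines the dominance order, Proposition \ref{class} gives
$\widetilde{H_{\nu,\eta}}=\tf\,q_{\nu,\eta}$ with an invariant polynomial
\[
q_{\nu,\eta}=4^{|\eta|}d_\eta(\nu)^{-1}m_\eta+\cdots .
\]
By (d) and the positivity of $\tf$, the map $F\mapsto\widetilde F/\tf$ is
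unitary from $L^2(\fa)^W$ onto $\mathcal H_\nu$. So by Lemma \ref{basis} the
$q_{\nu,\eta}$ form an orthogonal basis with the stated norms.

The families $q_{\nu,\eta}$ and $p^{MK}_\eta$ are both orthogonal, and both are
triangular for $\prec$ with non-zero leading coefficients. Hence $q_{\nu,\eta}$
and $p^{MK}_\eta$ are orthogonal to the span of the $m_\zeta$ with
$\zeta\prec\eta$. The difference
$q_{\nu,\eta}-4^{|\eta|}d_\eta(\nu)^{-1}p^{MK}_\eta$ lies in that span, so it is
zero.
\end{proof}

\begin{remark}
Both $P_{\nu,\eta}$ and $p^{MK}_\eta$ are triangular for the dominance order.
So Theorem \ref{main} shows that Proposition \ref{class} holds for that order
too, as in \cite[Proposition 4.4]{Z}.

Selberg's formula served only to evaluate $N_\nu$, $C_\nu$ and $d_\eta(\nu)$.
For the theorem with unspecified constant multiples, as it is stated in
\cite{Z}, it is enough that the constant $C$ in \eqref{C} is non-zero for
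$\nu>\rho_1$ in every rank, and this is visible from \eqref{C} itself.
\end{remark}

\end{document}
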